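\documentclass[a4paper,11pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Continuous flexes of periodic frameworks from rigid unit modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rigid unit modes of a periodic framework are its wave-like infinitesimal flexes. We ask whether a mode that is incommensurate with the lattice is the initial velocity of a motion preserving every edge length exactly. For frameworks satisfying Maxwell's count we prove that it is, under explicit non-degeneracy conditions on the crystal polynomial. In the plane this holds for almost every placement, and also for superpositions of modes. In space it holds for a given placement and almost every phase on a curve of modes. As applications, every bounded infinitesimal flex of almost every deformed square lattice extends to a motion, and there are generic frameworks which are rigid with respect to every sublattice but flex with uniformly small displacements.
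\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A bar-joint framework is \emph{flexible} if its joints can be moved continuously, other than by isometries, while every bar keeps its length. The initial velocity of such a motion solves a linear system, whose solutions are the \emph{infinitesimal flexes}. For finite frameworks, Asimow and Roth \cite{AR} proved a converse: for almost every placement of a graph, every infinitesimal flex is the velocity of a motion.

The same is true of periodic frameworks if the motion must remain periodic, as the problem is then finite-dimensional \cite{BS}. In the plane, the generically rigid periodic graphs were characterised by Malestein and Theran \cite{MT}. Dewar \cite{Dewar}, extending the colourings of \cite{GLS}, determined which periodic graphs have some flexible placement when the lattice is fixed, and gave partial results when it may deform.

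A crystal, however, need not move periodically. Its basic bounded infinitesimal flexes are the \emph{rigid unit modes}, which are periodic only up to a phase. They were introduced to explain the soft vibrations and phase transitions of silicates \cite{GDPH}, and their linear theory is well developed \cite{BKP,OP,Power}. Suppose that there are $d$ bars per joint in $\R^d$, as in a network of corner-sharing tetrahedra, and that there is no centre of symmetry. The phases then typically form isolated points in the plane \cite{Rocklin} and curves in space \cite{Wegner}. They are typically irrational, so that the modes are periodic for no sublattice. We are led to the following question: \emph{is such a mode the velocity of a motion?}

The closest earlier results concern other kinds of motion. Li and Kohn \cite{LK} studied the question for periodic modes, mainly of the kagome lattice. They found a second-order obstruction and constructed explicit periodic and non-periodic mechanisms. Other motions of infinite frameworks were constructed geometrically by Owen and Power \cite{OP} and by Kastis and Power \cite{KP}, and nonlinear waves in finite patches were computed in \cite{Xiu}. We know of no general existence theorem for incommensurate modes. The difficulty is one of small divisors: the multiples of an irrational phase return arbitrarily close to the phases at which the linearised equations are singular.

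We shall answer the question positively, under conditions that only involve the linear theory. In the plane we do so for almost every placement, and for superpositions of modes (Theorem \ref{thm:plane}). In space we do so for a given placement and almost every phase on a curve (Theorem \ref{thm:space}). For the deformed square lattice of \cite{Rocklin} the conditions hold automatically, and we obtain the Asimow--Roth theorem for all bounded infinitesimal flexes (Theorem \ref{thm:square}). We also find generic frameworks that are ultrarigid in the sense of \cite{MTultra}, yet flex with uniformly small displacements (Theorem \ref{thm:rotor}). Centrosymmetric frameworks and resonant phases are not covered.

Small divisor problems usually have solutions only for a Cantor set of amplitudes, and this would not give a motion. Here the divisors are complex, so the resonances have codimension two and a path can miss all of them. Complex rotation numbers give an older instance of this effect; see \cite{MS}. Our iteration draws on Moser's modifying terms \cite{Moser}, on reducibility \cite{DS}, and on the Newton scheme of Craig and Wayne \cite{CW}. The use of semialgebraic sets to exclude parameters follows Bourgain \cite{Bourgain}. We reduce the linearised operator by two-sided equivalence, so that the divisors are sums of squared moduli of determinants, and we show that their codimension survives perturbation.

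Section \ref{sec:prelim} contains the definitions and two lemmas. In Section \ref{sec:mod} we shall construct modulated placements for all parameters outside a thin set. In Sections \ref{sec:plane} and \ref{sec:space} we shall find paths that avoid this set, in the plane and in space respectively. Section \ref{sec:special} treats three special cases.

\section{Preliminaries}\label{sec:prelim}

\subsection{Periodic frameworks and rigid unit modes}

Let $d\in\{2,3\}$ and $\T:=\R/2\pi\Z$. Elements of $\T^d$ are row vectors. We use the $\ell^1$ norm for Fourier indices, and otherwise the maximum norm, except that lengths of edges are Euclidean.

A \emph{$\Z^d$-gain graph} $G$ has a finite vertex set $V$ and a finite set $E$ of edges $e=(v,w,\gamma)$, where $\gamma\in\Z^d$. A \emph{placement-lattice} is a pair $\lambda=(p,L)$, with $p:V\to\R^d$ and $L\in GL_d(\R)$, for which every vector $p_e:=p(v)-p(w)-L\gamma$ is non-zero. The corresponding infinite framework has joints $(v,x)\in V\times\Z^d$ at the points $q_0(v,x):=p(v)+Lx$, and bars from $(v,x)$ to $(w,x+\gamma)$. A \emph{flex} is a family of placements $q_t$ of the joints, starting at $q_0$, in which each joint moves continuously and each bar has constant length. No periodicity is required. The flex is $C^\ell$ if the path of each joint is $C^\ell$.

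We allow a set $V_0\subset V$, the \emph{frame}, on which all modes are required to vanish. The usual setting is $V_0=\emptyset$. Let $E_1$ be the set of edges with an end outside $V_0$. We shall always assume \emph{Maxwell's count} $|E_1|=d|V\setminus V_0|$. For $\theta\in\T^d$ and $\xi:V\to\C^d$ vanishing on $V_0$, put
\[
(\Phi_\lambda(\theta)\xi)_e:=p_e\cdot\big(\xi(v)-e^{i\theta\gamma}\xi(w)\big),\qquad e\in E_1.
\]
The determinant $P_\lambda(\theta):=\det\Phi_\lambda(\theta)$ is the \emph{crystal polynomial}. It is a real Laurent polynomial in the variables $z_j=e^{i\theta_j}$, and we also write it as $P_\lambda(z)$. Its zero set $\Omega=-\Omega\subset\T^d$ is the set of \emph{phases}. A \emph{mode} with phase $\omega$ is an infinitesimal flex
\[
u(v,x)=\re\big(e^{i\omega x}\xi(v)\big),\qquad \xi\in\ker\Phi_\lambda(\omega).
\]
We regard a tuple $\omega=(\omega_1,\dots,\omega_r)$ of phases as an $r\times d$ matrix, so $k\omega\in\T^d$ for $k\in\Z^r$ and $\omega x\in\T^r$ for $x\in\Z^d$.

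\begin{definition}
Let $\cM$ be a smooth manifold of placement-lattices containing $\lambda$, and let $\omega$ be an $r$-tuple of phases of $\lambda$.
\begin{enumerate}[(i)]
\item If $V_0=\emptyset$, then $\lambda$ is \emph{independent} if the periodic rigidity matrix
\[
(\xi,M)\mapsto\big(p_e\cdot(\xi(v)-\xi(w)-M\gamma)\big)_{e\in E}
\]
is onto, where $M$ ranges over the $d\times d$ matrices. If $V_0\neq\emptyset$, then $\lambda$ is \emph{independent} if $P_\lambda(\theta)\neq0$ at $\theta=0$.
\item $\lambda$ is \emph{polar} if $P_\lambda(z)$ and $P_\lambda(\zeta_1/z_1,\dots,\zeta_d/z_d)$ are coprime Laurent polynomials whenever $|\zeta_1|=\dots=|\zeta_d|=1$.
\item $\omega$ is \emph{non-resonant} if $k\omega\notin\Omega$ for all $k\in\Z^r$ with $|k|\geq2$.
\item $\omega$ is \emph{movable in $\cM$} if the map $\cM\to\C^r$, $\lambda'\mapsto(P_{\lambda'}(\omega_j))_j$, is a submersion at $\lambda$. We omit $\cM$ when it consists of all placement-lattices.
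\end{enumerate}
\end{definition}

For example, $\lambda$ is polar if $P_\lambda$ is irreducible and its Newton polytope is not centrally symmetric. If $\lambda$ is polar then $\Omega$ lies in a complex algebraic set of dimension at most $d-2$. If $\omega$ is non-resonant then $k\omega\neq0$ for $k\neq0$, since otherwise $(3k+e_1)\omega=\omega_1\in\Omega$.

If $\omega$ is movable then each $\Phi_\lambda(\omega_j)$ has corank one. For non-zero left and right null vectors $\eta_j,\xi_j$, the adjugate formula shows that
\begin{equation}\label{eq:adj}
\partial_\lambda P_\lambda(\omega_j)\ \text{ is a non-zero multiple of }\ \eta_j\,\partial_\lambda\Phi_\lambda(\omega_j)\,\xi_j .
\end{equation}

\subsection{Polar frameworks}

The \emph{coordinate planes} will be $\R^2$ itself if $d=2$, and the two planes $\{y_1=0\}$, $\{y_2=0\}$ if $d=3$.

\begin{lemma}\label{lem:polar}
Let $\lambda$ be polar. After a change of basis of $\Z^d$, the following holds. For each finite product $f$ of translates of $P_\lambda$ by elements of $\T^d$ there is an integer $\mu\geq1$ such that, for every $\theta\in\T^d$, every coordinate plane and each coordinate $y_j$ on it,
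\[
y_j^\mu=g(y)f(\theta+y)+h(y)\overline{f(\theta+y)}
\]
near the origin of that plane, for some analytic functions $g,h$.
\end{lemma}

\begin{proof}
Suppose first that $d=3$. The components of $\{P_\lambda(z)=P_\lambda(\zeta/z)=0\}$ are curves whose degrees are bounded independently of $\zeta$. Each has a valuation whose values on $z_1,z_2,z_3$ form a non-zero integer vector of bounded size. If $z^\gamma$ is constant on the curve, then $\gamma$ is orthogonal to this vector. Take the basis $(1,b,b^2)$, $(1,b+1,b^2)$, $(0,0,1)$ with $b$ large. In the new coordinates neither $z_1$ nor $z_2$ is constant on any of the curves.

For real $\theta$ we have $\overline{P_\lambda(\theta)}=P_\lambda(-\theta)$. Hence, in either dimension, $f(\theta+y)$ and its conjugate restrict on a coordinate plane to Laurent polynomials of bounded degree with finitely many common complex zeros. By B\'ezout's theorem, the ideal they generate in the local ring at $y=0$ has codimension at most some $\mu$ independent of $\theta$. It therefore contains the $\mu$th power of the maximal ideal.
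\end{proof}

\subsection{Sublevel sets}

We shall use the following fact \cite[Chapter 5]{YC}: a semialgebraic set of dimension at most $m$ in a fixed cube can be covered by $C\beta^{-m}$ balls of radius $\beta<1$, where $C$ depends only on the cube and on the number and degrees of the defining polynomials.

\begin{lemma}\label{lem:thin}
Let $q,m,\mu\geq1$, $K:=2(q+m)\mu^q$ and $\kappa:=e^{-3q}/8$. Let $W\subset[-1,1]^{q+m}$ be open and convex, with coordinates $(y,s)$. Suppose that $g:W\to\C^q$ has $C^K$ norm at most $C_0$, and that $|\partial_y^\alpha g|\leq\kappa$ for all orders from $0$ to $K$. Then for $0<\beta<1$ the set
\[
S:=\big\{(y,s)\in W:\ |y_j^\mu+g_j(y,s)|\leq\beta^{\mu^q}\text{ for }j=1,\dots,q\big\}
\]
can be covered by $C\beta^{-m-1/2}$ balls of radius $\beta$, where $C=C(q,m,\mu,C_0)$.
\end{lemma}

\begin{proof}
We may assume that $\beta$ is small. Divide $[-1,1]^{q+m}$ into $O(\beta^{-1/2})$ cubes of side $h:=\beta^{1/(2q+2m)}$. In a cube meeting $S$, let $T$ be the Taylor polynomial of $g$ of degree $K-1$ at a point of $S$. On the part of $W$ in this cube, $|g-T|\leq Ch^K=C\beta^{\mu^q}$.

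Fix $s$ in the projection of the cube, and put $H_j(y):=y_j^\mu+T_j(y,s)$. For complex $y$ with $|y|\leq2$ we have $|T|\leq\kappa e^{3q}+Ch\leq1/4$. By Rouch\'e's theorem in several variables, each $w\in\C^q$ with $|w|<1$ has exactly $\mu^q$ preimages $y^{(a)}(w)$ under $H$ in this polydisc, counted with multiplicity. The polynomials
\[
R_j(X,w):=\prod_a\big(X-y_j^{(a)}(w)\big)
\]
have bounded holomorphic coefficients. If $(y,s)\in S$ lies in the cube, then $|H(y)|\leq C\beta^{\mu^q}$ and $R_j(y_j,H(y))=0$. Cauchy's estimate gives $|R_j(y_j,0)|\leq C\beta^{\mu^q}$, so $y_j$ is within $C\beta$ of some $y^{(a)}_j(0)$.

Thus $(y,s)$ is within $C\beta$ of the set of pairs $(y',s)$ for which each $y'_j$ is the real part of some $y_j^{(a)}(0)$. As $s$ varies, these pairs form a semialgebraic set of bounded complexity with finite fibres over $s$. It is covered by $C\beta^{-m}$ balls of radius $\beta$. Summing over the cubes completes the proof.
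\end{proof}

\section{Modulated placements}\label{sec:mod}

\subsection{The equation}\label{sec:setup}

Fix a manifold $\cM$, an independent polar $\lambda_*\in\cM$, and a non-resonant $r$-tuple $\omega_*$ that is movable in $\cM$. If $d=3$ we take $r=1$ and use the basis of Lemma \ref{lem:polar}. In this section $P$ and $\Omega$ refer to $\lambda_*$, and $\Omega^+:=\Omega\cup\{0\}$. We assume:
\begin{enumerate}
\item[(F)] there are only finitely many pairs $(\theta,k)$ with $k\neq0$ and $\theta,\theta+k\omega_*\in\Omega^+$.
\end{enumerate}
This is automatic when $d=2$, since $\Omega$ is then finite.

Let $\cB$ be a small open ball of parameters $\pi$, whose first coordinates are the entries of an $r\times d$ matrix $\omega$. Suppose that we are given smooth maps
\[
\pi\mapsto\lambda^0(\pi)\in\cM,\qquad \pi\mapsto\xi_j(\pi)\in\ker\Phi_{\lambda^0(\pi)}(\omega_j)\setminus\{0\},
\]
with $(\lambda^0,\omega)=(\lambda_*,\omega_*)$ at the centre. Put $\cP:=\cB\times(-1,1)$, with last coordinate $t$. We work in a chart of $\cM$.

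For a small constant $\varepsilon>0$ we look for placements of the form
\begin{equation}\label{eq:ansatz}
q(v,x)=p(v)+Lx+\varepsilon t\big(U(\omega x+\varphi)(v)+Mx\big),\qquad\varphi\in\T^r.
\end{equation}
The unknown is $Z=(U,M,\lambda)$, as a function of $(\pi,t)$. Here $\lambda=(p,L)\in\cM$, $U$ maps $\T^r$ to the functions $V\to\R^d$ that vanish on $V_0$, and $M$ is a real matrix, which we require to be zero if $V_0\neq\emptyset$. Write
\[
U_e(\varphi):=U(\varphi)(v)-U(\varphi+\omega\gamma)(w)-M\gamma,\qquad
F(Z):=\Big(p_e\cdot U_e+\frac{\varepsilon t}{2}\,U_e\cdot U_e\Big)_{e\in E_1}.
\]
The bar vectors of \eqref{eq:ansatz} are values of $p_e+\varepsilon tU_e$. Hence, if $F(Z)=0$, then \eqref{eq:ansatz} has the same bar lengths as $\lambda$. At $t=0$ a solution is
\[
Z^0:=(U^0,0,\lambda^0),\qquad U^0(\varphi):=\sum_j\re(e^{i\varphi_j}\xi_j).
\]

\subsection{Operators and normal forms}

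An \emph{operator} is a family $A=(A_k)_{k\in\Z^r}$ of $|E_1|\times|E_1|$ matrix functions on $\T^d\times\cP$. Operators are multiplied, and act on functions $U=\sum U_ke^{ik\varphi}$, by
\[
(AB)_k(\theta):=\sum_lA_{k-l}(\theta+l\omega)B_l(\theta),\qquad (AU)_k:=\sum_lA_{k-l}(l\omega)U_l.
\]
At a given parameter, the action only depends on the restriction of $A$ to $\Theta:=\Z^r\omega$, and restriction to $\Theta$ respects products. A single function of $\theta$ is regarded as an operator with only a zeroth term.

For a fixed $K\geq2$ and $1\leq s\leq2$ put
\[
\|A\|_s:=\sum_ke^{s|k|}\sum_{j=0}^K(1+|k|)^{K-j}\|A_k\|_{C^j(\T^d\times\cP)},
\]
and use the same norm for $U$, $M$ and $\lambda$. Each derivative falling on a shift $l\omega$ costs a factor $|l|$, which the weight absorbs. Thus $\|AB\|_s\leq C\|A\|_s\|B\|_s$, and the same bound holds for $AU$ and for products of functions. In particular, $F$ has bounded first and second derivatives near $Z^0$. Its derivative in $U$ is the operator $\cL(Z)$ given by
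\[
(\cL(Z)_k(\theta)\xi)_e=(p_e+\varepsilon tU_e)_k\cdot\big(\xi(v)-e^{i\theta\gamma}\xi(w)\big),
\]
which is a Lipschitz function of $Z$.

By (F), finitely many cosets of $\Z^r\omega_*$ meet $\Omega^+$ in more than one point. We write these intersections as $\{\nu+l\omega_*:l\in K_\nu\}$, where $K_\nu$ is finite and contains $0$. One of them has $\nu=0$, and $K_0=\{l:|l|\leq1\}$ by non-resonance. Let $k_1$ be the largest diameter of a set $K_\nu$.

Choose $\rho>0$, and shrink $\cB$, so that the cubes of radius $3\rho$ about the points $\nu+l\omega$, $l\in K_\nu$, are embedded and pairwise disjoint. For $|y|<3\rho$ we call
\[
\{\nu+y+l\omega:l\in K_\nu\}
\]
a \emph{block} with \emph{offset} $y$. We say that $(\theta,k)$ \emph{lies in} this block if $\theta=\nu+y+l\omega$ with $l,l+k\in K_\nu$.

Put $\rho_j:=(2-2^{-j})\rho$. Choose smooth functions $\chi_j:\R^d\to[0,1]$, equal to $1$ for $|y|\leq\rho_j$ and to $0$ for $|y|\geq\rho_{j+1}$, with $C^K$ norm $O(2^{jK})$.

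\begin{definition}
An operator $D$ is \emph{$n$-normal} if, for $k\neq0$, the entry $D_k(\theta)$ vanishes unless $(\theta,k)$ lies in a block with offset $|y|\leq\rho_{2n}$.
\end{definition}

Such an operator acts on the block through $\theta=\nu+y$ by the matrix
\[
D^\nu(\theta):=\big(D_{l'-l}(\theta+l\omega)\big)_{l',l\in K_\nu}.
\]
This formula makes sense for all $\theta\in\T^d$. We call $\det D_0$ and the functions $\det D^\nu$ the \emph{test functions} of $D$. Let $\chi$ equal $\chi_{2n}(y)$ on blocks with offset $y$, and $0$ off the blocks. Define a scalar function $\delta\geq0$ and an operator $D^\sharp$ by
\[
\delta:=\chi|\det D^\nu|^2+(1-\chi)|\det D_0|^2,\qquad
D^\sharp:=\chi\,\overline{\det D^\nu}\adj D^\nu+(1-\chi)\,\overline{\det D_0}\adj D_0,
\]
where the first terms are taken block by block and the second terms point by point. Wherever $\chi<1$, the operator $D$ has only a zeroth term. Therefore
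\begin{equation}\label{eq:sharp}
DD^\sharp=D^\sharp D=\delta.
\end{equation}
Finally, put $b_0:=1$. For $k\neq0$, put $b_k(\theta):=\chi_{2n+1}(y)$ if $(\theta,k)$ lies in a block with offset $y$, and $b_k(\theta):=0$ otherwise.

\subsection{The iteration}

Let $\tau\geq1$, let $N_0$ be large, and put $N_n:=4^nN_0$ and $\sigma_n:=N_n^{-\tau}$. Fix a smooth function $\psi$ with $\psi(x)=0$ for $x\leq1/2$ and $\psi(x)=1/x$ for $x\geq1$. Then $\psi_n(x):=\sigma_n^{-1}\psi(x/\sigma_n)$ equals $1/x$ for $x\geq\sigma_n$. Let $\Pi_N$ be the projection onto the harmonics with $|k|\leq N$.

At step $n\geq0$ we have an unknown $Z$, a real function $H$, and operators $A,B,D,R$, with $D$ being $n$-normal. We aim to maintain the identities
\begin{equation}\label{eq:inv}
F(Z)=H,\qquad A\cL(Z)B=D+R\ \text{ on }\Theta.
\end{equation}
Initially $Z=Z^0$, $A=B=I$, $D=\Phi_{\lambda^0}$, $H=F(Z^0)$ and $R=\cL(Z^0)-D$. All the data will be defined on the whole of $\cP$, even where \eqref{eq:inv} ceases to hold. Write $N=N_n$.

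\emph{Correction of $Z$.} Let $T$ be the derivative of $F$ in $(M,\lambda)$ at $Z$, extended complex linearly. The points $l\omega$ with $|l|\leq1$ form a block, so $D$ preserves the range of $\Pi_1$. For $v$ in this range put $J(v,h):=Dv+\Pi_1ATh$. We shall see that $J$ maps onto the range of $\Pi_1$. Define
\begin{gather*}
(v,h):=-J^*(JJ^*)^{-1}\Pi_1AH,\qquad g:=-(I-\Pi_1)A(H+Th),\\
v':=v+D^\sharp\psi_n(\delta)\Pi_Ng,\qquad Z_+:=Z+\re(Bv',h),\\
H_+:=\re\Big(A^{-1}\big(Rv'-(I-\Pi_N)g\big)\Big)+F(Z_+)-F(Z)-F'(Z)(Z_+-Z).
\end{gather*}

\emph{Correction of the operators.} Put $S:=R+A(\cL(Z_+)-\cL(Z))B$, and let $S^{>}$ be its part with $|k|>N$. Put $d_k(\theta):=\delta(\theta)+\delta(\theta+k\omega)$. Let $X_k:=(1-b_k)\psi_n(d_k)S_k$ for $|k|\leq N$, and $X_k:=0$ otherwise. Define
\begin{gather*}
A_+:=(I-XD^\sharp)A,\qquad B_+:=B(I-D^\sharp X),\qquad (D_+)_k:=D_k+b_kS_k,\\
R_+:=S^{>}-XD^\sharp S-SD^\sharp X+XD^\sharp(D+S)D^\sharp X.
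\end{gather*}
We note that $D_+$ is $(n+1)$-normal.

\begin{definition}
A parameter $(\pi,t)$ \emph{fails at step $n$} if, for some $k$ with $|k|\leq N_n$, either
\begin{enumerate}[(a)]
\item $|k|\geq2$ and $\delta(k\omega)<\sigma_n$, or
\item some $\theta\in\Theta$ has $b_k(\theta)\neq1$ and $d_k(\theta)<\sigma_n$.
\end{enumerate}
It is \emph{good} if it fails at no step.
\end{definition}

\begin{proposition}\label{prop:iteration}
Let $\cB$ be small. For every $\tau$ and all large $N_0$ there is $\varepsilon>0$ for which the iteration is defined and $Z$ converges in $\|\cdot\|_1$ to some $Z^\infty$. Furthermore:
\begin{enumerate}[(i)]
\item the sum of the norms of all changes in $Z$ and $D$ tends to $0$ as $N_0\to\infty$;
\item at $t=0$ all changes vanish;
\item $F(Z^\infty)=0$ at every good parameter.
\end{enumerate}
\end{proposition}

\begin{proof}
We first check that $J$ is onto for the initial data at the centre of $\cP$. The zeroth harmonic is reached by $v_0$ and the variation of $M$, by independence, and these affect no other harmonic. On each harmonic $\pm e_j$, the matrix $D$ has a one-dimensional cokernel. By \eqref{eq:adj}, variations of $\lambda$ act on these cokernels through non-zero multiples of the functionals $\partial_\lambda P_\lambda(\omega_j)$ and their conjugates. These $2r$ functionals are linearly independent by movability. So $J$ is onto. Its right inverse stays bounded in $C^K$ while $\cB$, $\varepsilon$ and the accumulated changes are small, and $A^{-1}$ is then given by a Neumann series.

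Put $s_n:=1+2^{-n}$, and let $\epsilon_n:=\|H\|_{s_n}+\|R\|_{s_n}$ at step $n$. The operators $D^\sharp$ and $\psi_n(\delta)$ have norm at most a fixed power of $N_n$. The same holds for the $C^K$ norms of $b_k$ and $\psi_n(d_k)$ when $|k|\leq N_n$. Hence there are constants $C,b$, independent of $n$ and $N_0$, such that $g,v',S,X$ and the changes in $Z,A,B,D$ have norm at most $CN_n^b\epsilon_n$. Every term of $H_+$ and $R_+$ is either at least quadratic in these quantities and $R$, or is a tail of a Fourier series. After enlarging $C$ and $b$,
\[
\epsilon_{n+1}\leq CN_n^b\,\epsilon_n\big(\epsilon_n+e^{-2^{n-1}N_0}\big).
\]
As $\epsilon_0=O(\varepsilon)$, we may choose $\varepsilon\leq 1/N_0$ with $\epsilon_0\leq e^{-N_0/2}$. For large $N_0$, induction gives $\epsilon_n\leq\exp(-(3/2)^nN_0/2)$ and keeps the accumulated changes small. This proves convergence and (i). At $t=0$ we have $H=R=0$ at every step, which gives (ii).

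Suppose that \eqref{eq:inv} holds at a parameter that does not fail at step $n$. By \eqref{eq:sharp} and the absence of (a),
\[
Dv'+ATh+AH=-(I-\Pi_N)g.
\]
Thus $A(\cL(Z)Bv'+Th+H)=Rv'-(I-\Pi_N)g$. Since $F'(Z)$ is real, it follows that $F(Z_+)=H_+$.

Next, $A\cL(Z_+)B=D+S$ on $\Theta$. By the absence of (b), on $\Theta$ we have
\[
(\delta X+X\delta)_k=d_kX_k=(1-b_k)S_k\qquad(|k|\leq N).
\]
Expanding $(I-XD^\sharp)(D+S)(I-D^\sharp X)$ and using \eqref{eq:sharp} gives $A_+\cL(Z_+)B_+=D_++R_+$ on $\Theta$. So \eqref{eq:inv} holds at every step for a good parameter, and (iii) follows.
\end{proof}

\subsection{The parameters that fail}

By Proposition \ref{prop:iteration}, if $\cB$ is small and $N_0$ is large, the test functions at every step are as close as we wish, in $C^K$ with respect to $\theta$, to their \emph{models}
\[
P(\theta)\qquad\text{and}\qquad\prod_{l\in K_\nu}P(\theta+l\omega_*).
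\]
Their $C^K$ norms in all variables have a bound that is unaffected by shrinking $\cB$ or increasing $N_0$.

\begin{lemma}\label{lem:low}
For each $k_0$, if $\cB$ is small and $N_0$ is large, then no failure has $|k|\leq k_0$.
\end{lemma}

\begin{proof}
Call a point \emph{singular} if it is within $\eta$ of $\Omega$. By compactness, we may choose $\eta>0$ and $\cB$ so that the following hold for $0<|k|\leq k_0+2k_1$.
\begin{itemize}
\item If $\theta$ and $\theta+k\omega$ are singular, then $(\theta,k)$ lies in a block with offset $|y|<\rho$.
\item If $|k|\geq2$, then $k\omega$ is not singular.
\end{itemize}
By closeness to the models, $\delta(\theta)<\sigma_n$ implies that $\theta$ is singular, or belongs to a block that has $\chi>0$ and contains a singular point.

Suppose that $d_k(\theta)<\sigma_n$ with $0<|k|\leq k_0$. We obtain singular points $\theta+l\omega$ and $\theta+(k+l')\omega$, associated in this way with $\theta$ and $\theta+k\omega$. If $l\neq k+l'$, the first property puts them in one block with $|y|<\rho$. If $l=k+l'$, then $l$ or $l'$ is non-zero, so this one point is in a block with $\chi>0$. Blocks are disjoint, so in both cases $(\theta,k)$ lies in a block with $\chi>0$. Hence $b_k(\theta)=1$, and (b) does not occur.

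Suppose that $\delta(k\omega)<\sigma_n$ with $|k|\leq k_0$. By the second property, the associated singular point is $l\omega$ with $|l|\leq1$. This belongs to the block with $\nu=0$ and $y=0$, so $k\in K_0$. Hence (a) does not occur.
\end{proof}

We can now show that failure has codimension greater than one.

\begin{proposition}\label{prop:cover}
There is $c>0$ such that the following holds if $K$ is large, $\cB$ is small and $N_0$ is large. Put $\beta_n:=\sigma_n^c$.
\begin{enumerate}[(i)]
\item If $d=2$ and $\dim\cP=m+2$, the parameters failing at step $n$ can be covered by $CN_n^{r+2}\beta_n^{-m-1/2}$ balls of radius $\beta_n$.
\item If $d=3$, fix either the first or the second coordinate of $\omega$ to be a multiple of $2\pi/Q$, where $Q$ is a positive integer. The parameters in this slice failing at step $n$ can be covered by $CQN_n^3\beta_n^{-3/2}$ balls of radius $\beta_n$.
\end{enumerate}
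Here $c$ is independent of $\tau$, and $C$ is independent of $n$, $N_0$, $Q$ and the slice.
\end{proposition}

\begin{proof}
In case (ii) put $m=1$, and use the coordinate plane parallel to the slice. Choose one exponent $\mu$ in Lemma \ref{lem:polar} for all the models. Let $K_1$ and $\kappa$ be the constants of Lemma \ref{lem:thin} for $q=4$, and take $K\geq K_1$ and $c:=1/(3\mu^4)$.

Cover $\T^d$ by finitely many boxes, with centred coordinates $y$ along the coordinate plane, so that the identities of Lemma \ref{lem:polar} hold on the central section of each box. If $d=3$, take the boxes thin in the remaining direction. Replacing a model by its test function $f$, we obtain on every section of a box the identities
\begin{equation}\label{eq:model}
g_jf+h_j\overline f=y_j^\mu+a_j(y,\pi,t),\qquad j=1,2.
\end{equation}
If the boxes are thin enough, $\cB$ is small and $N_0$ is large, then $a_j$ and its $y$-derivatives up to order $K_1$ are at most $\kappa/2$. All its derivatives up to that order are bounded by a constant $C_1$, which is unaffected by further shrinking of $\cB$. Choose $k_0\geq4k_1$ large in terms of $C_1$, $K_1$, $r$ and $\kappa$, and apply Lemma \ref{lem:low}.

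If $\delta(\theta)<\sigma_n$, then some test function has modulus less than $\sigma_n^{1/2}$ at a point $\theta-l\omega$ with $|l|\leq k_1$. A failure of type (b) therefore gives test functions $f,f'$, a point $\theta\in\Theta$ and an index $k$ such that
\[
|f(\theta)|<\sigma_n^{1/2},\qquad|f'(\theta+k\omega)|<\sigma_n^{1/2},\qquad k_0/2\leq|k|\leq2N_n.
\]
Let $y,y'$ be the box coordinates of these two points. Along the coordinate plane, $y'-y-k\omega$ is a constant determined by the two boxes, plus one of $O(N_n^2)$ vectors in $2\pi\Z^2$. In case (ii), the remaining coordinate of $\theta\in\Theta$ takes at most $Q$ values. Fix all these choices. There are $O(N_n^{r+2})$ of them in case (i), and $O(QN_n^3)$ in case (ii).

Let $k_j$ be an entry of $k$ of largest modulus. The relation above expresses the two free entries of $\omega_j$ as affine functions of $y,y'$ and the remaining $m$ parameters $s$. The coefficients of $y,y'$ are at most $2r/k_0$ in modulus, and those of $s$ are at most $1$. Substitute these expressions in the four identities \eqref{eq:model} for $f$ and $f'$. The domain of $(y,y',s)$ is convex, and by the choice of $k_0$ the four error terms satisfy the hypotheses of Lemma \ref{lem:thin}. At a failure the left-hand sides are at most $C\sigma_n^{1/2}\leq\beta_n^{\mu^4}$. The corresponding points $(y,y',s)$ are thus covered by $C\beta_n^{-m-1/2}$ balls of radius $\beta_n$. The same holds for their images in $\cP$, as the affine map has bounded coefficients.

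A failure of type (a) gives $|f(k\omega)|<\sigma_n^{1/2}$ with $k$ in the same range. It is handled in the same way, with one point and $q=2$.
\end{proof}

\section{Flexes from rigid unit modes in the plane}\label{sec:plane}

Our first main result is the following.

\begin{theorem}\label{thm:plane}
Let $G$ be a $\Z^2$-gain graph, with a possibly empty frame, that satisfies Maxwell's count. For almost every placement-lattice $\lambda$ the following holds. Suppose that $\lambda$ is independent and polar, and let $(\omega_1,\dots,\omega_r)$ be a movable non-resonant tuple of phases. Then, for every $\ell\geq1$, almost every sum of modes with these phases is the initial velocity of a $C^\ell$ flex. If $r=1$, this is true of every mode with phase $\omega_1$.

The flex changes the bar vectors by $O(t)$, uniformly over all bars. If the frame is non-empty, the flex fixes it and displaces the joints by $O(t)$, uniformly over all joints.
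\end{theorem}

\begin{proof}
Fix $r$ and $\ell$, and let $\cM$ consist of all placement-lattices. Let $\mathcal X$ be the set of triples $(\lambda,\omega,a)$ where $\omega$ is a movable $r$-tuple of phases of $\lambda$ and $a\in(0,\infty)^r$. By the implicit function theorem, $\mathcal X$ is a manifold of dimension $m+1:=\dim\cM+r$, on which the entries of $\omega$ are part of a local coordinate system $\pi$.

Consider a point of $\mathcal X$ at which $\lambda$ is independent and polar and $\omega$ is non-resonant. Apply Section \ref{sec:mod} on a small coordinate ball $\cB$ about it, with $K\geq\ell$ and with smoothly chosen null vectors $\xi_j$ of Hermitian length $a_j$. Choose $\tau$ so that $N_n^{r+2}\beta_n^{1/2}\leq1/N_n$. Define
\[
\Lambda:\cP\to\cM\times(0,\infty)^r,\qquad\Lambda(\pi,t):=\big(\lambda^\infty(\pi,t),a(\pi)\big).
\]
This map is $C^K$, and is Lipschitz uniformly in $N_0$. Its restriction $\Lambda^0$ to $t=0$ is the projection $(\lambda,\omega,a)\mapsto(\lambda,a)$.

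The target has dimension $m+1$. By Proposition \ref{prop:cover}(i), the image $Y(N_0)$ under $\Lambda$ of all the parameters that are not good has outer measure at most
\[
C\sum_nN_n^{r+2}\beta_n^{-m-1/2}\beta_n^{m+1}\leq C/N_0.
\]
Let $Y$ be the union of $\bigcap_{N_0}Y(N_0)$, taken over all large $N_0$, and the set of critical values of $\Lambda^0$. By Sard's theorem, $Y$ is a null set.

Let $\pi_1\in\cB$ and suppose that $(\lambda,a):=\Lambda^0(\pi_1)\notin Y$. Choose $N_0$ with $(\lambda,a)\notin Y(N_0)$. By the implicit function theorem there is a $C^K$ curve $\pi(t)$, with $\pi(0)=\pi_1$, such that $\Lambda(\pi(t),t)=(\lambda,a)$ for all small $t$. Every point $(\pi(t),t)$ is good, because its image is not in $Y(N_0)$. Hence \eqref{eq:ansatz}, taken along this curve, is a $C^K$ flex of $\lambda$ with the stated bounds. Its initial velocity is
\[
\varepsilon\sum_j\re\big(e^{i\omega_jx}e^{i\varphi_j}\xi_j(v)\big).
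\]
We remove the factor $\varepsilon$ by rescaling time. As $\varphi$ is arbitrary and the kernels are one-dimensional, we obtain every sum of modes with amplitudes $a_1,\dots,a_r$.

Countably many balls $\cB$ cover all the points under consideration, and there are countably many pairs $(r,\ell)$. Fubini's theorem now gives the first assertion. If $r=1$, one amplitude gives all the others by rescaling time.
\end{proof}

\section{Flexes from rigid unit modes in space}\label{sec:space}

In space we do not need to discard any placements, as the periodic flexes supply the parameters. If the frame is empty and $\lambda$ is independent, the nearby placement-lattices with the same edge lengths form a manifold. It has three dimensions beyond the isometries; compare \cite{GH}.

\begin{theorem}\label{thm:space}
Let $G$ be a $\Z^3$-gain graph, with a possibly empty frame, that satisfies Maxwell's count. Let $\lambda_*$ be independent and polar, and let $\cM\ni\lambda_*$ be a manifold of placement-lattices with the same edge lengths. Let $\Gamma\subset\Omega$ be an analytic arc such that
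\begin{enumerate}[(i)]
\item $\theta\gamma$ is non-constant on $\Gamma$ for every $\gamma\in\Z^3\setminus\{0\}$,
\item $k\Gamma\not\subset\Omega$ for every $k\geq2$, and
\item some phase in $\Gamma$ is movable in $\cM$.
\end{enumerate}
Then, for almost every $\omega\in\Gamma$, every mode $u$ with phase $\omega$ is the initial velocity of a flex $q_t$, and
\begin{equation}\label{eq:velocity}
|q_t(v,x)-q_0(v,x)-tu(v,x)|\leq Ct^2(1+|x|).
\end{equation}
\end{theorem}

We shall need two lemmas. The first shows that almost every phase satisfies an explicit Diophantine condition, and the second constructs a flex for every such phase.

\subsection{Diophantine phases}

\begin{definition}
A phase $\omega$ is \emph{Diophantine} if $\Omega\cap(\Omega+k\omega)$ is finite for all $k\geq1$, and there is $C_0$ with $\dist(k\omega,\Omega^+-\Omega^+)\geq k^{-C_0}$ for all large $k$.
\end{definition}

We note that a Diophantine phase satisfies (F).

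\begin{lemma}\label{lem:dioph}
Under the hypotheses of Theorem \ref{thm:space}, almost every phase in $\Gamma$ is non-resonant, Diophantine and movable in $\cM$.
\end{lemma}

\begin{proof}
By analyticity, (ii) and (iii) show that only countably many phases in $\Gamma$ are resonant or not movable.

The set $\Omega$ lies in a finite union of irreducible complex curves. If $\Omega\cap(\Omega+\theta)$ is infinite, translation by $\theta$ maps one of these curves onto one of them. The stabiliser of a curve is a proper algebraic subgroup of the complex torus, and so is annihilated by a non-trivial character. Hence $\theta$ lies in one of finitely many sets of the form $\{\theta\gamma=\mathrm{const}\}$ with $\gamma\neq0$. By (i), only countably many $\omega\in\Gamma$ have a multiple $k\omega$, $k\geq1$, in one of them.

The set $\Omega^+-\Omega^+$ is semialgebraic of dimension at most two. So it is annihilated by a non-zero trigonometric polynomial $\sum c_\gamma e^{i\theta\gamma}$, with $n$ terms say. Parametrise $\Gamma$ by $\omega(s)$, and put $g_k(s):=\sum c_\gamma e^{ik\omega(s)\gamma}$. By (i), it suffices to consider a compact interval on which the numbers $\omega'(s)\gamma$ for these terms are distinct. There
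\[
k^{-j}g_k^{(j)}(s)=\sum_\gamma c_\gamma\big(i\omega'(s)\gamma\big)^je^{ik\omega(s)\gamma}+O(1/k),\qquad 0\leq j\leq n.
\]
These quantities are bounded. By Vandermonde's determinant, for large $k$ their largest modulus over $j<n$ is bounded below.

We may therefore divide the interval into $O(k)$ pieces, on each of which the real or imaginary part of some $g_k^{(j)}$ with $j<n$ has modulus at least $c'k^j$. The standard sublevel estimate, that $|g^{(j)}|\geq A$ on an interval implies $|\{|g|\leq\eta\}|\leq C_j(\eta/A)^{1/j}$ for real $g$ and $j\geq1$, gives $|\{|g_k|\leq\eta\}|\leq C\eta^{1/n}$ for small $\eta$. Take $\eta=k^{-2n}$. By the Borel--Cantelli lemma, almost every $s$ has $|g_k(s)|>k^{-2n}$ for all large $k$. The distance bound follows.
\end{proof}

\subsection{Constructing the flex}

Two curves in $\T^3$ meet under a single condition, so failures of type (b) may separate the parameter space. We avoid this by keeping one coordinate of $\omega$ rational at all times. Then $\Theta$ lies in finitely many planes, and Proposition \ref{prop:cover}(ii) applies.

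\begin{lemma}\label{lem:path}
Let $G$, $\lambda_*$ and $\cM$ be as in Theorem \ref{thm:space}, and let $\omega_*$ be a phase that is non-resonant, Diophantine and movable in $\cM$. Then every mode $u$ with phase $\omega_*$ has a flex satisfying \eqref{eq:velocity}.
\end{lemma}

\begin{proof}
We may assume $u\neq0$. Replace $\cM$ by a surface on which $\lambda\mapsto P_\lambda(\omega_*)$ is a local diffeomorphism at $\lambda_*$. Apply Section \ref{sec:mod} with $\pi=\omega$, where $\lambda^0(\omega)$ solves $P_\lambda(\omega)=0$ and $\xi_1(\omega_*)$ is the null vector defining $u$.

We first claim that there is $C_2$ such that, for all large $\tau$ and $N_0$, no parameter within $N_n^{-C_2}$ of $(\omega_*,0)$ fails at step $n$. Consider a parameter at distance $\eta$ from $(\omega_*,0)$. By Proposition \ref{prop:iteration}(i) and (ii), its test functions are within $C\eta$ of their models. The \L ojasiewicz inequality bounds $\dist(\theta,\Omega)$ by a constant times a positive power of $|P(\theta)|$. Hence a failure at step $n$ gives
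\[
\dist(k\omega_*,\Omega^+-\Omega^+)\leq C(\sigma_n+\eta)^{c'}+2N_n\eta
\]
for some $|k|\leq2N_n$ and a fixed $c'>0$. By Lemma \ref{lem:low} we may assume that $|k|$ is large enough for the Diophantine inequality to apply. The left-hand side is then at least $(2N_n)^{-C_0}$, and the claim follows. Increase $\tau$ so that also $N_n^{3+6C_2}\beta_n^{1/2}\leq1/N_n$.

For large $j$, let $a_j,b_j\in2\pi4^{-j}\Z$ be closest to the first and second coordinates of $\omega_*$. Choose $y_j$ and $w_j$ uniformly within $4^{-j}$ of its second and third coordinates, and choose $t_j$ uniformly in $[2^{-j-1},2^{-j}]$, all independently. \emph{Stage $j$} is the following path of five straight segments in $\cP$:
\begin{multline*}
(a_j,y_j,w_j,t_j)\to(a_j,y_j,w_j,t_{j+1})\to(a_j,y_j,w_{j+1},t_{j+1})\to(a_j,b_j,w_{j+1},t_{j+1})\\
\to(a_{j+1},b_j,w_{j+1},t_{j+1})\to(a_{j+1},y_{j+1},w_{j+1},t_{j+1}).
\end{multline*}
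Each segment lies in a deterministic slice as in Proposition \ref{prop:cover}(ii), with $Q=4^{j+1}$. Within the slice it is parallel to an axis, and its other two coordinates are independent and uniform on intervals of length at least $4^{-j-1}$. So it meets a given ball of radius $\beta_n$ with probability at most $C16^j\beta_n^2$. The probability that stage $j$ contains a parameter failing at step $n$ is thus at most $C64^jN_n^3\beta_n^{1/2}$.

Stage $j$ lies within $C2^{-j}$ of $(\omega_*,0)$. By the claim, this probability is zero unless $2^j\leq CN_n^{C_2}$, and in that case it is at most $C/N_n$. The sum over $j$ and $n$ is at most $C\sum_nN_n^{-1}\log N_n<\infty$. By the Borel--Cantelli lemma we may fix a choice for which all late stages consist of good parameters.

Parametrise the union of these stages, together with its limit $(\omega_*,0)$, by the length $s$ of the path to the limit. Then $t=s+O(s^2)$ and $\omega=\omega_*+O(s^2)$. All points of $\cM$ have the same edge lengths, so \eqref{eq:ansatz} with $\varphi=0$ is a flex of $\lambda_*$. Along the path, $U=U^0+O(s)$ and $M=O(s)$.

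At $t=0$ the function $U_e$ has only the harmonics $\pm1$, so the first harmonic of $U_e\cdot U_e$ is $O(s)$. The first harmonic of $F=0$ now gives $\Phi_\lambda(\omega)U_1=O(s^2)$. As $U_1$ is bounded away from zero, $P_\lambda(\omega)=O(s^2)$. Hence $P_\lambda(\omega_*)=O(s^2)$, and so $\lambda=\lambda_*+O(s^2)$. Substituting in \eqref{eq:ansatz}, we find that the displacement of $(v,x)$ is $\varepsilon s\,u(v,x)+O(s^2(1+|x|))$. We take $\varepsilon s$ as the time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:space}]
Combine Lemma \ref{lem:dioph} and Lemma \ref{lem:path}.
\end{proof}

\section{Special cases}\label{sec:special}

\subsection{The deformed square lattice}

The square grid with a $2\times2$ unit cell has the following gain graph. The vertices are $j\in\Z/4\Z$, and the edges are $(j,j+1,0)$ and $(j,j+1,\gamma_j)$, where $(\gamma_1,\gamma_2,\gamma_3,\gamma_4)=(e_1,e_2,-e_1,-e_2)$. We take the frame to be empty. The isolated non-zero phases are the mechanical Weyl points of \cite{Rocklin}.

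\begin{theorem}\label{thm:square}
For almost every placement-lattice of this graph, and every $\ell\geq1$, every bounded infinitesimal flex is the initial velocity of a $C^\ell$ flex. On a non-empty open set of placement-lattices there are bounded infinitesimal flexes other than translations.
\end{theorem}

\begin{proof}
We first compute $P_\lambda$. Let $f_j$ and $f'_j=f_j-L\gamma_j$ be the two edge vectors from $j+1$ to $j$, which we may assume to be linearly independent. Let $a_j$ be the involution with $a_jf_j=-f_j$ and $a_jf_j'=f_j'$. Write
\[
a_1=a+a',\qquad a_3=a-a',\qquad a_2=b+b',\qquad a_4=b-b'.
\]
We have $f_j=\frac12(I-a_j)L\gamma_j$, so the relation $\sum f_j=0$ says that $a'Le_1+b'Le_2=0$. Conversely, four traceless involutions with $a',b'$ invertible and not proportional arise from a placement-lattice: choose $Le_1$ generically and solve for $Le_2$. Such a placement-lattice is independent. Indeed, a dependence transmits the same force $f$ across each pair of edges, and the lattice equations give $a'f=0$.

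With the $\xi(j)$ as row vectors, the equations of a mode are
\[
\xi(j)=\xi(j+1)T_j,\qquad T_j:=e^{i\theta\gamma_j/2}\big(\cos(\theta\gamma_j/2)I+i\sin(\theta\gamma_j/2)a_j\big).
\]
So $P_\lambda$ is a constant multiple of $2-\operatorname{tr}(T_4T_3T_2T_1)$. Let $\langle\cdot\rangle$ denote half the trace, which is alternating on products of three traceless matrices. Put $y_j:=\cot(\theta_j/2)$ and $w:=y_2a'+y_1b'$. Expanding the product shows that $P_\lambda$ is a constant multiple of $\sin^2(\theta_1/2)\sin^2(\theta_2/2)\,C(y)$, where
\[
C(y):=\langle w^2\rangle-2i\langle abw\rangle+\tfrac12\big(1-\langle a_4a_3a_2a_1\rangle\big).
\]

Consider the following conditions.
\begin{enumerate}[(1)]
\item $\lambda$ is independent, the conic $C=0$ is non-degenerate, and the coefficients of $y_1^2$ and $y_2^2$ are non-zero.
\item The line $\langle abw\rangle=0$ meets the conic in two distinct finite points $\pm y^*$.
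\item The rational map $\lambda\mapsto((y_1^*)^2,(y_2^*)^2)$ is a submersion.
\end{enumerate}
Each is Zariski open. To satisfy them, identify $\left(\begin{smallmatrix}x_1&x_2+x_3\\x_2-x_3&-x_1\end{smallmatrix}\right)$ with $(x_1,x_2,x_3)$, so that its square is $(x_1^2+x_2^2-x_3^2)I$. For small $\alpha,\beta\neq0$ take
\[
a=\sqrt{1-\alpha^2}\,(1,0,0),\quad a'=\alpha(0,\sqrt2,1),\quad b=\sqrt{1-\beta^2}\,(\sqrt2,0,1),\quad b'=\beta(1,\sqrt2,\sqrt2).
\]
In the variables $X=\alpha y_2$ and $Y=\beta y_1$, the coefficients of $C$ are analytic in $(\alpha,\beta)$, and at $(0,0)$ it equals
\[
X^2+Y^2+2(2-\sqrt2)XY-2\sqrt2\,i(X+Y)-1.
\]
This conic is non-degenerate, and meets $X+Y=0$ in two simple real points with $X,Y\neq0$. These points persist, and $(1/y_2^*,1/y_1^*)=(\alpha/X,\beta/Y)$ has rank two in $(\alpha,\beta)$. So (1)--(3) hold almost everywhere, and $y^*$ is real on a non-empty open set.

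Assume (1)--(3). The curve $P_\lambda(z)=0$ is irreducible, and its only singular point is $z=(1,1)$, where $y_1=y_2=\infty$. A symmetry $z\mapsto\zeta/z$ must fix this point, and so must be $y\mapsto-y$. This does not preserve the conic, whose linear part is non-zero. Hence $\lambda$ is polar.

If $y^*$ is not real, then $\Omega=\{0\}$. Otherwise $\Omega=\{0,\pm\omega\}$. In that case $\partial_\theta P_\lambda$ has real rank two at $\omega$ by (2), and $\partial_\lambda\omega$ has rank two by (3). Differentiating $P_\lambda(\omega(\lambda))=0$ shows that $\omega$ is movable. By (3), for almost every $\lambda$ it has infinite order, and is therefore non-resonant.

The Fourier transform of a bounded infinitesimal flex is supported on the finite set $\Omega$, so the flex is a sum of modes. The modes of phase $0$ are translations, since then $T_j=I$. We finish by applying Theorem \ref{thm:plane} and adding a translation.
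\end{proof}

\subsection{Ultrarigid frameworks that flex}

A periodic framework is \emph{infinitesimally ultrarigid} if it is infinitesimally rigid, with a flexible lattice, with respect to every sublattice of finite index.

The \emph{rotor graph} has the frame $\{o\}$, with loops of gains $e_1,e_2,e_1+e_2$, and four further vertices $b_0,b_1,b_2,c$. The edges $ob_0,ob_1,ob_2,b_0b_1,b_1b_2$ have gain $0$, and form a rigid rotor hinged at $o$. The remaining edges are $(c,b_j,\gamma_j)$, where $(\gamma_0,\gamma_1,\gamma_2)=(0,e_1,e_2)$. Let $f_j$ be their edge vectors. With indices modulo $3$, put
\[
c_j:=p(c)-p(o)-L\gamma_j,\qquad\alpha_j:=\det(f_{j+1},f_{j+2})\det(c_j,f_j).
\]

\begin{theorem}\label{thm:rotor}
Almost every placement-lattice of the rotor graph is infinitesimally ultrarigid and has the following property. There is a flex that fixes the frame, is not constant near $t=0$, and satisfies $\sup|q_t-q_0|\to0$ as $t\to0$, if and only if $|\alpha_0|,|\alpha_1|,|\alpha_2|$ are the side lengths of a triangle. Both cases occur on non-empty open sets.
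\end{theorem}

\begin{proof}
Consider a mode in which the rotor has complex angular velocity $\beta$. Since $p(b_j)-p(o)=c_j-f_j$, the remaining equations are $f_j\cdot\xi(c)=\beta e^{i\theta\gamma_j}\det(c_j,f_j)$. Eliminating $\xi(c)$ shows that, generically, $P_\lambda$ is a non-zero multiple of $\alpha_0+\alpha_1z_1+\alpha_2z_2$.

The vectors $p(o),c_j,f_j$ are linear coordinates for $\lambda$, so $\lambda\mapsto(\alpha_0,\alpha_1,\alpha_2)$ is a submersion almost everywhere and has dense image. Hence, for almost every $\lambda$, no $\alpha_j$ vanishes and no phase has finite order. Then $\lambda$ is independent, and it is polar because the Newton polygon is a triangle. The frame is a triangulation of the plane. So an infinitesimal flex with respect to a sublattice is, up to an isometry, a sum of modes whose phases have finite order. There are no such modes, and $\lambda$ is infinitesimally ultrarigid.

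If the $|\alpha_j|$ satisfy the strict triangle inequalities, then $\Omega=\{\pm\omega\}$ with $z_1$ non-real at $\omega$. Thus $\omega$ is movable and non-resonant, and Theorem \ref{thm:plane} applies. Otherwise, outside a null set, $\Omega=\emptyset$. Then $\Phi_\lambda^{-1}$ has summable Fourier coefficients, so the linearised bar equations are invertible on bounded displacements that vanish on the frame. By the inverse function theorem, $q_0$ is isolated in the supremum norm among the solutions that fix the frame.
\end{proof}

\subsection{An example in space}

We finally verify the hypotheses of Theorem \ref{thm:space} for a spatial rotor graph. This is the only example in space that we have checked. Take the frame $\{o\}$ with loops of gains $e_1,e_2,e_3$, and further vertices $b_0,\dots,b_3,c$. Join each $b_j$ to $o$ with gains $0$ and $e_3$, and join $b_1$ to $b_0,b_2,b_3$ with gain $0$. Add the edges $(c,b_0,0)$ and $(c,b_j,e_j)$ for $j=1,2,3$. Put $L=I$, $p(o)=0$, $p(c)=(2,2,0)$, and place $b_0,\dots,b_3$ at
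\[
(2,1,0),\qquad(0,2,-1),\qquad(1,1,0),\qquad(2,1,-2).
\]
The edge vectors at $c$ are $(0,1,0)$, $(1,0,1)$, $(1,0,0)$ and $(0,1,1)$, with the dependence $(1,1,-1,-1)$. In a mode we have $\xi(b_j)=\beta\,e_3\times p(b_j)$, and $\xi(c)=(x_1,x_2,x_3)$ satisfies
\[
x_2=2\beta,\qquad x_1+x_3=-2z_1\beta,\qquad x_1=-z_2\beta,\qquad x_2+x_3=2z_3\beta.
\]
So $P_\lambda$ is a non-zero multiple of $2-2z_1+z_2-2z_3$, and $\lambda$ is independent and polar. With $w:=1+z_2/2$, the set $\Omega$ consists of the two closed curves
\[
\theta_1=\arg w\pm\arccos(|w|/2),\qquad\theta_3=\arg w\mp\arccos(|w|/2).
\]
The two summands are non-constant periodic functions of $\theta_2$, one odd and one even. This gives (i). On each curve $\theta_1$ ranges over a proper arc of $\T$, and the two arcs have the same length. Multiplication by $k\geq2$ lengthens them, which by analyticity gives (ii).

As $\Phi_\lambda(0)$ is invertible, each lattice near $I$ with unit columns extends to a unique nearby placement with $p(o)=0$ and the same edge lengths. Let $\cM$ consist of these placement-lattices. The variation that moves $Le_1$ in the direction $e_2$, and the one that moves $Le_2$ in the direction $e_3$, both preserve every edge length to first order with $p$ fixed. By \eqref{eq:adj}, they change $P_\lambda(\omega)$ by a common non-zero multiple of $-2$ and $2z_3-2$ respectively. So $\omega$ is movable in $\cM$ whenever $z_3$ is not real, which gives (iii). Hence, for almost every phase on the two curves, every mode is the initial velocity of a flex.

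\begin{thebibliography}{99}
\bibitem{AR} L. Asimow and B. Roth, The rigidity of graphs, \emph{Trans. Amer. Math. Soc.} 245 (1978).
\bibitem{BKP} G. Badri, D. Kitson and S. C. Power, The almost periodic rigidity of crystallographic bar-joint frameworks, arXiv:1402.6250.
\bibitem{BS} C. S. Borcea and I. Streinu, Periodic frameworks and flexibility, \emph{Proc. R. Soc. A} 466 (2010).
\bibitem{Bourgain} J. Bourgain, \emph{Green's Function Estimates for Lattice Schr\"odinger Operators and Applications}, Princeton University Press, 2005.
\bibitem{CW} W. Craig and C. E. Wayne, Newton's method and periodic solutions of nonlinear wave equations, \emph{Comm. Pure Appl. Math.} 46 (1993).
\bibitem{Dewar} S. Dewar, Flexible placements of periodic graphs in the plane, \emph{Discrete Comput. Geom.} 66 (2021).
\bibitem{DS} E. I. Dinaburg and Ya. G. Sinai, The one-dimensional Schr\"odinger equation with a quasiperiodic potential, \emph{Funct. Anal. Appl.} 9 (1975).
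\bibitem{GDPH} A. P. Giddy, M. T. Dove, G. S. Pawley and V. Heine, The determination of rigid-unit modes as potential soft modes for displacive phase transitions in framework crystal structures, \emph{Acta Cryst. A} 49 (1993).
\bibitem{GLS} G. Grasegger, J. Legersk\'y and J. Schicho, Graphs with flexible labelings, \emph{Discrete Comput. Geom.} 62 (2019).
\bibitem{GH} S. D. Guest and J. W. Hutchinson, On the determinacy of repetitive structures, \emph{J. Mech. Phys. Solids} 51 (2003).
\bibitem{KP} E. Kastis and S. C. Power, The first-order flexibility of a crystal framework, arXiv:1802.00980.
\bibitem{LK} X. Li and R. V. Kohn, Some results on the Guest--Hutchinson modes and periodic mechanisms of the Kagome lattice metamaterial, arXiv:2210.00382.
\bibitem{MT} J. Malestein and L. Theran, Generic combinatorial rigidity of periodic frameworks, \emph{Adv. Math.} 233 (2013).
\bibitem{MTultra} J. Malestein and L. Theran, Ultrarigid periodic frameworks, arXiv:1404.2319.
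\bibitem{MS} S. Marmi and D. Sauzin, Quasianalytic monogenic solutions of a cohomological equation, \emph{Mem. Amer. Math. Soc.} 164 (2003).
\bibitem{Moser} J. Moser, Convergent series expansions for quasi-periodic motions, \emph{Math. Ann.} 169 (1967).
\bibitem{OP} J. C. Owen and S. C. Power, Infinite bar-joint frameworks, crystals and operator theory, \emph{New York J. Math.} 17 (2011).
\bibitem{Power} S. C. Power, Polynomials for crystal frameworks and the rigid unit mode spectrum, arXiv:1102.2744.
\bibitem{Rocklin} D. Z. Rocklin, B. G. Chen, M. Falk, V. Vitelli and T. C. Lubensky, Mechanical Weyl modes in topological Maxwell lattices, \emph{Phys. Rev. Lett.} 116 (2016), 135503.
\bibitem{Wegner} F. Wegner, Rigid unit modes in tetrahedral crystals, arXiv:cond-mat/0703486.
\bibitem{Xiu} H. Xiu et al., Synthetically non-Hermitian nonlinear wave-like behavior in a topological mechanical metamaterial, arXiv:2207.09273.
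\bibitem{YC} Y. Yomdin and G. Comte, \emph{Tame Geometry with Application in Smooth Analysis}, Lecture Notes in Math. 1834, Springer, 2004.
\end{thebibliography}

\end{document}
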